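\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Co}{\mathcal C_o(\Sigma)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}

\title{Positive Solutions of Fuchsian Equations\\ in Arbitrary Cones and Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\footnotesize Answering a question of Eremenko, Ancona showed that an arbitrary cone of $\R^d$ carries only one positive harmonic function vanishing on its boundary, up to a factor. We determine the operators $\dv(A\nabla)$, with $A$ symmetric, measurable and homogeneous of degree zero, which share this property. For $d\ge3$ they are exactly those for which the form $(A^{-1}X\cdot dX)/(A^{-1}X\cdot X)$ is closed. In that case uniqueness survives the addition of any drift $O(|X|^{-1})$ and any nonpositive potential $O(|X|^{-2})$, with no homogeneity, smallness or smoothness. Otherwise some cone carries infinitely many independent positive solutions. Uniqueness is also destroyed by arbitrarily small and rapidly decaying second order perturbations of the Laplacian. For the Laplacian itself we replace positivity by an optimal one-sided growth condition. The results extend to cylinders.}

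\section{Introduction. Main results.}

Let $\Sigma$ be a domain of the sphere $S_{d-1}$, $d\ge2$, with non polar complement, and let $\Co=\{rx\,;\ r>0,\ x\in\Sigma\}$. No regularity of $\Sigma$ is assumed. A function \emph{vanishes} on an open part of $\partial\Co$ if it is bounded near each point of that part and tends to $0$ there outside a polar set. We call $\partial\Co\setminus\{0\}$ the lateral boundary.

Ancona \cite[Theorem 1.1]{anc} proved that the positive harmonic functions in $\Co$ which vanish on $\partial\Co$ are proportional. This was known for NTA bases \cite{kur} and John bases \cite{hir}. His proof uses dilation invariance and the factorization of the heat kernel, and it extends to translation invariant direct sums on cylinders \cite[Section 7]{anc}. For regular bases, on the other hand, no invariance is needed: see Landis and Nadirashvili \cite{LN}, Pinchover \cite{pin}, and \cite{BWZ} for cylinders. These works depend on boundary estimates which fail for a general $\Sigma$. It is thus natural to ask which operators have the uniqueness property in \emph{every} cone.

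We call an operator
\begin{equation}\label{fuchs}
\dv(A\nabla)+b\cdot\nabla+V
\end{equation}
in $\R^d\setminus\{0\}$ \emph{Fuchsian} if its coefficients are real and measurable, $A$ is bounded and uniformly elliptic, and $|X||b(X)|+|X|^2|V(X)|$ is bounded. Solutions are continuous weak solutions. For $A$ symmetric and homogeneous of degree $0$, put
\[
\vartheta_A=\frac{A^{-1}X\cdot dX}{A^{-1}X\cdot X}.
\]

\begin{theorem}\label{main}
Let $d\ge3$ and let $A$ be measurable, bounded, uniformly elliptic, symmetric and homogeneous of degree $0$. The following are equivalent.

{\rm(i)} The form $\vartheta_A$ is closed in $\R^d\setminus\{0\}$, in the sense of distributions.

{\rm(ii)} For every $\Sigma$ and every Fuchsian operator \eqref{fuchs} with this matrix $A$ and with $V\le0$, the positive solutions in $\Co$ which vanish on $\partial\Co$ form exactly one half-line.

{\rm(iii)} The same holds for every $\Sigma$ and the single operator $\dv(A\nabla)$.

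If {\rm(i)} fails, there is a $\Sigma$ for which the positive solutions of $\dv(A\nabla u)=0$ vanishing on $\partial\Co$ span a space of infinite dimension.
\end{theorem}

Since $\vartheta_I=d\log|X|$, Ancona's theorem is the case $A=I$, $b=0$, $V=0$. As far as we know, (ii) is new already for $\Delta+V$ with $-|X|^{-2}\le V\le0$.

The implication (i)$\Rightarrow$(ii) combines two results in which $V$ may change sign. Say that $u$ is \emph{temperate} if $|u(X)|\le C(|X|+|X|^{-1})^N$ in $\Co$ for some $C$ and $N$.

\begin{theorem}\label{growth}
Consider a Fuchsian operator with $A$ symmetric, homogeneous of degree $0$, and $\vartheta_A$ exact. Let $u$ be a solution in $\Co$ vanishing on the lateral boundary. If $u^-$ is temperate, so is $u$.
\end{theorem}

\begin{theorem}\label{temperate}
For any Fuchsian operator, the temperate positive solutions in $\Co$ which vanish on the lateral boundary span a space of dimension at most two. If $V\le0$ the dimension is two, and those which vanish on all of $\partial\Co$ form one half-line.
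\end{theorem}

Theorem \ref{growth} is the main step, and it gives something new for the Laplacian too. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\Sigma$, with orthonormal eigenfunctions $\varphi_j$, and define $\alpha_j>0$ by $\alpha_j(\alpha_j+d-2)=\lambda_j$.

\begin{corollary}\label{onesided}
Let $u$ be harmonic in $\Co$ and vanish on $\partial\Co$. If $u\ge-C(1+|X|)^N$, then $u$ is a finite combination of the functions $r^{\alpha_j}\varphi_j$ with $\alpha_j\le\max(N,\alpha_1)$. If $u^-=o(|X|^{\alpha_2})$ at infinity, then $u$ is a multiple of $r^{\alpha_1}\varphi_1$.
\end{corollary}

The function $r^{\alpha_2}\varphi_2$ shows that the last condition is optimal.

In Theorem \ref{main} the lower order terms are arbitrary in the scale invariant class. The principal part, in contrast, cannot be perturbed freely, even by a term which is small and decays at infinity.

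\begin{theorem}\label{unstable}
Let $d\ge3$ and $Z(X)=(-X_2,X_1,0,\dots,0)$. There are a domain $\Sigma$ and $\eta_d>0$ with the following property. If $\ve:\R\to(0,\infty)$ is smooth, $\ve+|\ve'|\le\eta_d$, and
\[
A(X)\xi=\xi+2\ve(\log|X|)\,|X|^{-2}(X\cdot\xi)\,Z(X),
\]
then $\dv(A\nabla u)=0$ has two non proportional positive solutions in $\Co$ which vanish on $\partial\Co$.
\end{theorem}

Section \ref{sprel} transfers the problem to a cylinder. Theorem \ref{growth} is proved in section \ref{sgrowth}, without Martin theory. We estimate the occupation measure of the diffusion conditioned by the solution. Such estimates go back to Cranston and McConnell \cite{CM} and Ba\~nuelos \cite{ban}. Here they come from a Hardy inequality which the solution itself provides, in place of an assumption on $\Sigma$.

Theorem \ref{temperate} is proved in section \ref{stemp}, by an argument close to the ``almost positivity'' method of De Silva and Savin \cite{DS}. For harmonic functions of finite order in planar domains invariant under one dilation, see Azarin, Drasin and Poggi-Corradini \cite{ADP}. The examples are built in section \ref{sex}, and section \ref{scyl} states the results for general cylinders.

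\section{Reduction to cylinders and preliminaries}\label{sprel}

\subsection{The cylinder model}

Let $M=S_{d-1}$ and $m=d-1$. As in \cite{anc}, write $X=e^tx$ with $(t,x)\in\R\times M$. After multiplication by $e^{2t}$, a Fuchsian operator becomes
\begin{equation}\label{L}
L=\dv(\A\nabla)+B\cdot\nabla+V,
\end{equation}
with bounded measurable coefficients (we keep the letter $V$). Here $\A$ is the matrix $A$ read in the decomposition $\R^d=\R x\oplus T_xM$. Temperate now means $O(e^{N|t|})$, uniformly in $x$. It is classical that a solution $u$ vanishes on $\R\times\partial\Sigma$ if and only if $\chi(t)u\in H^1_0(\R\times\Sigma)$ for all $\chi\in C_c^\infty(\R)$. It vanishes on the whole boundary of the cone if, in addition, it is bounded for $t\le0$.

If $A$ is symmetric and homogeneous of degree $0$, then $\A$ does not depend on $t$. Write
\[
\A=\begin{pmatrix}a&\beta^T\\ \beta&A_0\end{pmatrix},\qquad \theta=A_0^{-1}\beta,
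\]
and regard $\theta$ as a bounded $1$-form on $M$. Since $\A(1,-\theta)$ is parallel to $(1,0)$, we have $\vartheta_A=dt-\theta$. For Lipschitz $\varphi$, the \emph{shear} $(t,x)\mapsto(t-\varphi(x),x)$ preserves the class \eqref{L}, keeps $A_0$, and replaces $\theta$ by $\theta-d\varphi$. So if $\vartheta_A$ is exact, we may assume that $L$ is \emph{split}, that is,
\[
\dv(\A\nabla)=a(x)\partial_t^2+\dv_x(A_0(x)\nabla_x).
\]
The coefficients $B$ and $V$ still depend on $(t,x)$. For $d\ge3$, closed forms are exact.

\subsection{Standard estimates}

We use the De Giorgi--Moser theory as in \cite[Chapter 8]{GT}. Put $z^*(t)=\sup_{x\in\Sigma}z^+(t,x)$, and let $K\subset\Sigma$ be compact. If a solution $z$ vanishes on the lateral boundary, then $z^+$, extended by zero, is a subsolution. The local $L^2$--$L^\infty$ estimate gives
\begin{equation}\label{sup}
z^*(t)\le C\sup_{[t-1,t+1]\times K}z^++\ve_K\sup_{|s-t|\le1}z^*(s),\qquad \ve_K=C|\Sigma\setminus K|^{1/2}.
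\end{equation}
If a solution satisfies $z\ge-\mu$ in $(t-2,t+2)\times\Sigma$, with $\mu\ge0$, Harnack's inequality for $z+\mu$ gives
\begin{equation}\label{harnack}
\sup_{[t-1,t+1]\times K}z\le C_K\Big(\inf_{[t-1,t+1]\times K}z^++\mu\Big).
\end{equation}
Fix a closed ball $K_0\subset\Sigma$ with center $x_0$. There is $\xi>0$ such that every solution which is nonnegative in $[t_1-1,t_2+1]\times K_0$ satisfies
\begin{equation}\label{axis}
z(t,x_0)\le e^{\xi(1+|t-s|)}z(s,x_0),\qquad s,t\in[t_1,t_2].
\end{equation}
Finally, if $V\le0$, there is $\gamma<1$ such that solutions vanishing on the lateral boundary satisfy
\begin{equation}\label{wiener}
z^*(t)\le\gamma\sup_{|s-t|\le1}z^*(s).
\end{equation}
Indeed, if the supremum is $1$, then $w=1-z^+$ is a nonnegative supersolution in $(t-1,t+1)\times M$. By the weak Harnack and Caccioppoli inequalities, a small value of $w(t,\cdot)$ would make $w$ small in $H^1((t-\frac12,t+\frac12)\times M)$. But $w=1$ quasi-everywhere above the non polar set $M\setminus\Sigma$.

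\subsection{The conditioned operator}

Let $\Gamma(f,g)=\frac12(\A\nabla f\cdot\nabla g+\A\nabla g\cdot\nabla f)$ and $\Gamma(f)=\Gamma(f,f)$. For a positive solution $v$, put
\[
L^vY=v^{-1}L(vY)=\dv(\A\nabla Y)+B\cdot\nabla Y+2\Gamma(\log v,Y).
\]
For functions which are locally in $H^1\cap L^\infty$ we have, in the weak sense,
\begin{gather}
L^v(YY')=YL^vY'+Y'L^vY+2\Gamma(Y,Y'),\qquad L^vf(Y)=f'(Y)L^vY+f''(Y)\Gamma(Y),\nonumber\\
L^v\log(v/S)=\Gamma(\log(v/S))-LS/S,\label{log}
\end{gather}
where $S$ is locally bounded below by positive constants.

\section{Proof of Theorem \ref{growth}}\label{sgrowth}

The theorem follows from a Phragm\'en--Lindel\"of principle in which growth is restricted only above compact subsets of $\Sigma$.

\begin{proposition}\label{PL}
Let $L$ be split and let $v\ge1$ be a solution in $(-1,\infty)\times\Sigma$ which belongs to $H^1\cap L^\infty((-1,T)\times\Sigma)$ for each $T$. Assume that $v-v_0$ vanishes on the lateral boundary, in the $H_0^1$ sense, for some constant $v_0$. If $v$ is bounded in $(-1,\infty)\times K$ for each compact $K\subset\Sigma$, then $v$ is bounded.
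\end{proposition}

To deduce Theorem \ref{growth}, take $L$ split. By symmetry it suffices to bound $u$ for $t\ge0$. Iterating \eqref{harnack} with $K=\{x_0\}$, we find $N$ such that $u^+(t,x_0)$ and $\sup_xu^-(t,x)$ are $O(e^{Nt})$. By \eqref{harnack} again, $\tilde u=e^{-Nt}u$ is bounded in $(-1,\infty)\times K$ for each compact $K$. It is bounded below for $t>-1$, and it solves a split equation with some bounded potential $\tilde V$. Choose $v_0$ so that $v=v_0+\tilde u\ge1$. Then $v$ solves the same equation with $\tilde V$ replaced by the bounded potential $(1-v_0/v)\tilde V$. So $v$ is bounded, as required.

\medskip
We now prove Proposition \ref{PL}. The positive constants $C$, $c_0$ depend only on $M$ and on the bounds and ellipticity constant of $L$. Let $\Lambda\ge4$ be large in terms of these data. Choose a compact $K\subset\Sigma$ such that $D=\Sigma\setminus K$ has measure small enough to ensure
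\begin{equation}\label{poinc}
\Lambda^2\int\phi^2\le\int|\nabla\phi|^2,\qquad\phi\in H_0^1(D).
\end{equation}
The number $T\ge1$ will be chosen last, and may depend on $v$ and $D$. Put $Q=(0,T)\times D$ and $\psi=\log v$. Fix $\chi\in C^2(\R)$ supported in $[-\frac12,T+\frac12]$, with $0\le\chi\le1$, $\chi=1$ on $[0,T]$, $|\chi'|\le C$ and $\chi''\ge-C\chi$. For the last property, take $\chi$ convex near the ends of its support.

\subsection{A Hardy inequality and some supersolutions}

For almost every $x\in D$ let
\[
U(x)=\max\Big\{\Lambda,\ \Big(\frac1T\int_0^T\psi_t(t,x)^2dt\Big)^{1/2}\Big\}.
\]
Testing $Lv=0$ with $\zeta^2/v$ gives Moser's inequality $\int|\nabla\psi|^2\zeta^2\le C\int(|\nabla\zeta|^2+\zeta^2)$. Take $\zeta=\chi(t)\phi(x)$, divide by $T$ and use \eqref{poinc}. For some $c_0\le1$ we obtain
\begin{equation}\label{hardy}
c_0\int_DU^2\phi^2\le\frac12\int_D\Gamma(\phi),\qquad\phi\in H_0^1(D).
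\end{equation}
From now on $\lambda$ runs over the numbers $2^n\Lambda$, $n\ge0$, and
\[
q_\lambda=c_0\min(U,\lambda)^2,\qquad E_\lambda=(0,T)\times\{\lambda/2<U\le\lambda\}.
\]
The sets $E_\lambda$ cover $Q$ up to a null set. By the Cauchy--Schwarz inequality,
\begin{equation}\label{vertical}
|\psi(t,x)-\psi(s,x)|\le\lambda\sqrt{T|t-s|},\qquad\psi(t,x)\le2T\lambda\qquad\hbox{in }E_\lambda.
\end{equation}
The second bound holds for large $T$ because $v(0,\cdot)$ is bounded.

\begin{lemma}\label{super}
There is $S_\lambda\in H^1(D)$ such that $1\le S_\lambda\le C\lambda^m$ and
\[
LS_\lambda/S_\lambda\le-\tfrac14q_\lambda-\tfrac12\Gamma(\log S_\lambda)\quad\hbox{in }Q.
\]
\end{lemma}

{\bf Proof.} Let $P=\dv_x(A_0\nabla_x)$ and $q=q_\lambda$. By \eqref{hardy}, $-P-q$ is coercive, so there is a nonnegative $\phi\in H_0^1(D)$ with $-P\phi=q(1+\phi)$. Testing with $\phi$ and using \eqref{hardy} gives $\frac12\int\Gamma(\phi)\le\int q$. Thus $\Phi=1+\phi$, extended by $1$, has norm at most $C\lambda$ in $L^2(M)$. It satisfies $P\Phi\ge-\lambda^2\Phi$ in $M$. The local estimate on balls of radius comparable to $1/\lambda$ gives $\Phi\le C\lambda^{1+m/2}$.

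For $S=\Phi^{1/2}$ we have
\[
LS/S=-q/2-\Gamma(\log S)+B\cdot\nabla\log S+V.
\]
The last two terms are at most $\frac12\Gamma(\log S)+C$, and $C\le c_0\Lambda^2/4\le q/4$ for large $\Lambda$. $\square$

\subsection{The occupation measure}

Choose $v_1\ge v_0$ such that $v\le v_1$ for $t\le1$, and also above a neighborhood of $K$. \emph{Assume that $v$ is unbounded.} By the bound in Lemma \ref{super}, there is a closed ball $B_0\subset(1,\infty)\times D$, independent of $T$, on which $v\ge2v_1S_\Lambda$. Let $\nu$ be the normalized volume measure of $B_0$. Take $T$ so large that $t\le T/4$ on $B_0$.

By \eqref{poinc}, the bilinear form $\mathcal E$ of $-L$ is coercive on $H_0^1(Q)$. So the weak maximum principle holds in $Q$, and there is a bounded nonnegative $G\in H_0^1(Q)$ with $\mathcal E(z,G)=\int(z/v)\,d\nu$ for all $z\in H_0^1(Q)$. Put
\[
\langle f\rangle=\int_Qf\,vG.
\]
(This is the occupation measure in $Q$ of the $L^v$-diffusion started from $\nu$.) If $Y\in H^1\cap L^\infty(Q)$, $Y^-\in H^1_0(Q)$ and $f\in L^1(Q)$, then
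\begin{equation}\label{dynkin}
-L^vY\ge f\quad\Longrightarrow\quad\langle f\rangle\le\int Y\,d\nu.
\end{equation}
Indeed, write $vY=z_0+z_1$ with $z_0\in H_0^1(Q)$ and $Lz_1=0$. Then $z_1\ge0$, and
$\langle f\rangle\le\mathcal E(vY,G)=\int(z_0/v)\,d\nu\le\int Yd\nu$.

Fix $\lambda$ and let
\[
\ve=\frac1{T\lambda},\qquad h=\log(v/S_\lambda),\qquad w=e^{-\ve h}.
\]
For $T$ large, independently of $\lambda$, we have $w\le(C\lambda^m)^\ve\le2$ in $Q$. By \eqref{vertical}, $w\ge e^{-2}$ in $E_\lambda$.

\begin{lemma}\label{time}
We have $L^vw\le0$ and
\[
\langle w\,(\Gamma(h)+\Gamma(\psi))\rangle\le16T\lambda,\qquad\langle1_{E_\lambda}\rangle\le CT/\lambda,\qquad\langle1\rangle\le CT/\Lambda.
\]
\end{lemma}

{\bf Proof.} Use \eqref{log}, Lemma \ref{super}, $\ve\le\frac12$ and $\Gamma(\psi)\le2\Gamma(h)+2\Gamma(\log S_\lambda)$. This gives
\[
-L^vw=\ve w\,\big(L^vh-\ve\Gamma(h)\big)\ge\frac\ve8\,w\,\big(\Gamma(h)+\Gamma(\psi)+q_\lambda\big).
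\]
Apply \eqref{dynkin} to $w$. The first two bounds follow, since $q_\lambda\ge c_0\lambda^2/4$ in $E_\lambda$. The third follows by summing over $\lambda$. $\square$

\medskip
In particular $\langle|\nabla\psi|^21_{E_\lambda}\rangle\le CT\lambda$. The next lemma shows that the vertical derivative contributes much less. It depends on the splitting of $L$.

\begin{lemma}\label{slope}
For $T$ large, independently of $\lambda$, we have $\langle\psi_t^2\,1_{E_\lambda}\rangle\le CT\lambda^{1/2}$.
\end{lemma}

{\bf Proof.} Let $\delta=\lambda^{-1/2}\le\frac12$. Then
\[
(a\partial_t^2+P)v^{1-\delta}=-(1-\delta)v^{1-\delta}\big(\delta\Gamma(\psi)+B\cdot\nabla\psi+V\big)\le C\delta^{-1}v^{1-\delta}.
\]
Integrate against $\chi(t)\,dt$. Since $a$ and $P$ do not depend on $t$, and $\chi''\ge-C\chi$, the function $F(x)=\int v^{1-\delta}\chi\,dt$ satisfies $PF\le C\delta^{-1}F$. Put
\[
N=T\lambda^2e^{1+2\delta T\lambda},\qquad Y=\log(1+NF/v)\ge0.
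\]
Using \eqref{vertical} on an interval of length $1/(T\lambda^2)$, we see that $NF\ge v$ in $E_\lambda$. As $Y_t=-\psi_t\,NF/(v+NF)$, it follows that
\begin{equation}\label{Yt}
\psi_t^2\le C\,\Gamma(Y)\quad\hbox{in }E_\lambda.
\end{equation}
Differentiating $v+NF=ve^Y$ gives $N|\nabla F|\le(v+NF)(|\nabla Y|+|\nabla\psi|)$. So by \eqref{log},
\begin{align*}
-L^vY=\Gamma(Y)-\frac{N\,LF}{v+NF}&\ge\Gamma(Y)-C\delta^{-1}-C|\nabla Y|-C|\nabla\psi|\\
&\ge\tfrac12\Gamma(Y)-C\delta^{-1}-\delta\Gamma(\psi).
\end{align*}
Now $YL^vw\le0$ and $2|\Gamma(w,Y)|\le w\,(\frac14\Gamma(Y)+4\ve^2\Gamma(h))$, with $4\ve^2\le\delta$. Hence
\[
-L^v(wY)\ge w\,\big(\tfrac14\Gamma(Y)-C\delta^{-1}-\delta\Gamma(\psi)-\delta\Gamma(h)\big).
\]
By \eqref{dynkin} and Lemma \ref{time},
\[
\langle w\,\Gamma(Y)\rangle\le C\big(\sup_{B_0}Y+T/\delta+\delta T\lambda\big).
\]
By hypothesis $v$ is bounded above the projection of $B_0$, for all $t>-1$. So $F\le C_1T$ there, with $C_1$ independent of $T$ and $\lambda$. For large $T$ this gives $\sup_{B_0}Y\le\log(1+C_1TN)\le CT\lambda^{1/2}$. The lemma now follows from \eqref{Yt}. $\square$

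\subsection{End of proof of Proposition \ref{PL}}

Since $L$ is split, $L^vt=2a\psi_t+B\cdot\nabla t$. By Lemmas \ref{time} and \ref{slope} and the Cauchy--Schwarz inequality,
\begin{equation}\label{slow}
\langle|L^vt|\rangle\le C\sum_\lambda(T/\lambda)^{1/2}(T\lambda^{1/2})^{1/2}+CT/\Lambda\le CT\Lambda^{-1/4}.
\end{equation}
Consider $Y=t-T+Tv_1S_\Lambda/v$. We have $Y^-\le\min\{T-t,\,T(v-v_1)^+\}$, so $Y^-\in H_0^1(Q)$. Also $-L^vY\ge-L^vt$ by Lemma \ref{super}, and $Y\le-T/4$ on $B_0$. Thus \eqref{dynkin} gives $\langle L^vt\rangle\ge T/4$. This contradicts \eqref{slow} when $\Lambda$ is large. $\square$

\section{Temperate positive solutions}\label{stemp}

In this section $L$ is any operator \eqref{L}. Let $\mathcal H$ be the cone of temperate nonnegative solutions in $\R\times\Sigma$ which vanish on the lateral boundary. Fix a compact $K\supset K_0$ with $\ve_K\le\frac12e^{-2\xi}$. Constants may now depend on $\Sigma$.

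\subsection{Two comparison lemmas}

\begin{lemma}\label{carleson}
For $u\in\mathcal H$ and all $t$, we have $u^*(t)\le Cu(t,x_0)$.
\end{lemma}

{\bf Proof.} Let $K'\supset K$ be compact. Iterating \eqref{sup}, with \eqref{harnack} and \eqref{axis}, gives
\[
u^*(t)\le C_{K'}u(t,x_0)+\ve_{K'}^n\sup_{|s-t|\le n}u^*(s).
\]
For $K'$ large, depending on $u$, the last term tends to $0$. Hence $u^*(t)=O(e^{\xi|t|})$. We can then repeat the argument with $K'=K$. $\square$

\begin{lemma}\label{compare}
Let $u,v\in\mathcal H\setminus\{0\}$. If $u(t,x_0)\le v(t,x_0)$ along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$, then $u\le Cv$ in $\R\times\Sigma$, with $C$ independent of $u$ and $v$.
\end{lemma}

{\bf Proof.} Take $t_1<t_2$ with $u(t_i,x_0)\le v(t_i,x_0)$, and let $I=[t_1-2,t_2+2]$. Let $\mu$ be the maximum of $u/v$ on $I\times K$, attained at a point with $t=s$. We claim that $\mu\le C$. If $s\notin[t_1,t_2]$, this is Harnack's inequality. Otherwise put
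\[
z=\mu v-u,\qquad f=(-z)^*,\qquad g(t)=\max_{i=1,2}e^{-\xi|t-t_i|}v(t_i,x_0).
\]
On $I\setminus[t_1,t_2]$ we have $f\le u^*\le Cg$, by Lemma \ref{carleson} and \eqref{axis}. On $[t_1,t_2]$, \eqref{sup} gives $f/g\le\frac12\sup_I(f/g)$, since $z\ge0$ in $I\times K$. So $f\le Cg$ on $I$.

As $z$ has a zero in $\{s\}\times K$, \eqref{harnack} now gives $z(s,x_0)\le Cg(s)$. On the other hand $z(t_i,x_0)\ge(\mu-1)v(t_i,x_0)$. If $\mu>1$, \eqref{axis} thus gives $z(s,x_0)\ge e^{-\xi}(\mu-1)g(s)$. This proves the claim.

Letting $t_1\to-\infty$ and $t_2\to+\infty$, we get $u\le Cv$ in $\R\times K$. By \eqref{sup},
\[
(u-Cv)^*(t)\le\ve_K^n\sup_{|s-t|\le n}u^*(s),
\]
and the right side tends to $0$. $\square$

\subsection{Proof of Theorem \ref{temperate}}

Suppose that three elements of $\mathcal H$ span a space $E$ of dimension three. The closed convex cone $E\cap\mathcal H$ contains no line, so it has at least three extreme rays. If $F$, $F'$ lie on two of them, neither is bounded by a multiple of the other. By Lemma \ref{compare}, $F(t,x_0)/F'(t,x_0)$ therefore tends to $\infty$ at one end of $\R$ and to $0$ at the other.

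Label generators of three extreme rays so that $F_3=o(F_2)$ and $F_2=o(F_1)$ on $\R\times\{x_0\}$ at $+\infty$. Then $F_2=o(F_3)$ at $-\infty$. Lemma \ref{compare} gives $nF_2\le C(F_1+F_3)$ for every $n$, which is impossible. So the span of $\mathcal H$ has dimension at most two.

Now let $V\le0$. Fix $g\in C_c^\infty(\Sigma)$ with $0\le g\le1$ and $g=1$ on $K_0$. Let $u_n$ solve the Dirichlet problem in $(-n,n)\times\Sigma$ with data $g$ at $t=n$ and $0$ elsewhere. By the maximum principle, $0\le u_n\le1$ and $u_n^*$ is nondecreasing. The boundary H\"older estimate and Harnack's inequality give $u_n(t,x_0)\ge1/C$ on $[n-3,n-2]$.

Let $\rho$ be the supremum of $u_n^*(t)/u_n(t,x_0)$ over $|t|\le n-2$. By \eqref{sup}--\eqref{axis}, $\rho\le C+\rho/2$. So $u_n/u_n(0,x_0)\le Ce^{\xi|t|}$ for $|t|\le n-2$. By Caccioppoli's inequality, a subsequence converges to some $F_+\in\mathcal H$, with $F_+(0,x_0)=1$, which is bounded for $t\le0$. In the same way we get $F_-\in\mathcal H$ bounded for $t\ge0$.

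By \eqref{wiener} both functions are unbounded, so they are independent. Hence $\mathcal H=\R_+F_++\R_+F_-$, and the elements of $\mathcal H$ which are bounded for $t\le0$ are the multiples of $F_+$. $\square$

\medskip
Theorems \ref{growth} and \ref{temperate} give (i)$\Rightarrow$(ii) in Theorem \ref{main}, and (ii)$\Rightarrow$(iii) is trivial.

\medskip
{\bf Proof of Corollary \ref{onesided}.} By Theorem \ref{growth}, $u$ is temperate. The coefficient $\int u(rx)\varphi_j(x)\,dx$ solves an Euler equation and is bounded near $r=0$, so it is a multiple of $r^{\alpha_j}$. Only finitely many coefficients can therefore be nonzero. Let $\alpha$ be the largest exponent which occurs. If $\alpha>\alpha_1$, then $r^{-\alpha}u(r\,\cdot)$ tends, as $r\to\infty$, to an eigenfunction orthogonal to $\varphi_1$. Such a function takes negative values, and both assertions follow. $\square$

\section{Examples for $d\ge3$}\label{sex}

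\subsection{A spiral}

Let $m\ge2$. Consider smooth coordinates $(s,y)$ near a circle $\{y=0\}$ in $M$, with $s\in\R/2\pi\mathbb Z$ and $y\in\R^{m-1}$. For small $\ell_0>0$ put
\[
\ell(s)=\ell_0e^{-s},\qquad\Sigma=\{(s,y)\in\R^m;\ s>0,\ |y-3\ell(s)e_1|<\ell(s)\}.
\]
On this tube $2\ell<y_1<4\ell$. It thus projects injectively onto a domain of $M$ which winds towards the circle, and we identify the two. After multiplication by the volume density, $L$ has the form \eqref{L} in the Euclidean coordinates $(t,s,y)$. In both examples below $V=0$, and $L$ acts on functions of $x$ alone as an operator $P=\dv(A_0\nabla)+b_0\cdot\nabla$ independent of $t$. For small $\ell_0$, $-P$ is coercive on $H^1_0(\Sigma)$.

Define $s_j$ by $\ell(s_j)=\ell_j:=1/(j+\ell_0^{-1})$, $j\ge0$, so that $s_{j+1}-s_j=\log(1+\ell_j)$. Let $x_j$ be the center of the cell $\Sigma_j=\Sigma\cap\{s_j\le s\le s_{j+1}\}$. At scale $\ell_j$ the tube is uniformly Lipschitz near $\Sigma_j$.

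We use the boundary Harnack principle of \cite{CFMS} in the following form. (Its proof in \cite{DS} needs only the Harnack and weak Harnack inequalities, so it allows a bounded drift.) Let $k>0$ and $z$ be solutions in the union of $\Sigma_j$ and the adjacent cells, vanishing on $\partial\Sigma$. Then in $\Sigma_j$ we have $k\le Ck(x_j)$, and the $C^\alpha$ norm of $z/k$ at scale $\ell_j$ is at most $C\sup|z|/k(x_j)$. If $z>0$, then also $\sup_{\Sigma_j}z/k\le C\inf_{\Sigma_j}z/k$. The same holds in the product of these sets with $t$-intervals of length comparable to $\ell_j$. In this section $C$, $c>0$ and $\alpha,\gamma\in(0,1)$ do not depend on $\ell_0$.

A limit of normalized Green's functions with poles $x_j$, $j\to\infty$, gives a positive solution of $Pk=0$ which vanishes on the boundary of the tube, with $k(x_0)=1$. Put $k_j=k(x_j)$. Harnack's inequality gives $k_{j+1}\le Ck_j$. The maximum principle and the weak Harnack inequality give $\sup_{s\le s_j}k\le\gamma\sup_{s\le s_{j+1}}k$. Hence
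\begin{equation}\label{k}
\log k\le C/\ell,\qquad k_j\le C\gamma^{\,i-j}k_i\quad(i\ge j).
\end{equation}

\subsection{A barrier}

\begin{lemma}\label{barrier}
Let $\sigma,\Phi\in H^1_{\rm loc}(\Sigma)$ be continuous, and put $\tau=t-\sigma(x)$ and $h=\log(k/\Phi)$. Assume that $|\sigma|\le C(1+s)$, that $\sigma\to+\infty$ as $s\to\infty$, and that
\[
1\le\Phi\le C,\qquad-P\Phi\ge c\,\ell^{-2}\Gamma(\tau),\qquad|L^k\tau|\le(C\ell+\eta|\tau|)(\ell^{-1}+|\nabla h|).
\]
If $\eta$ is small in terms of the other constants, there is a positive solution in $\R\times\Sigma$ which is bounded for $t\le0$, tends to $0$ at every point of $\R\times\partial\Sigma$, and is not temperate.
\end{lemma}

{\bf Proof.} Let $\delta>0$ be small and $R=\pi/(2\delta)$. Put $\kappa=\sin^2(\delta\tau)$ for $-R\le\tau\le0$, $\kappa=0$ for $\tau\ge0$, and $\kappa=1$ for $\tau\le-R$. This is a $C^{1,1}$ function of $\tau$. We claim that $F=e^{-\kappa h}$ satisfies $L^kF\le0$ in $\{h>h_0\}$, for a large constant $h_0$.

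Outside $\{-R<\tau<0\}$, $kF$ equals $k$ or $\Phi$. Inside, we have $\kappa'^2=4\delta^2\kappa(1-\kappa)$ and $\kappa''=2\delta^2(1-2\kappa)$, and \eqref{log} gives
\[
\frac{L^kF}F=\kappa\frac{P\Phi}\Phi-\kappa(1-\kappa)\Gamma(h)+(\kappa'^2h^2-\kappa''h)\Gamma(\tau)-2\kappa'(1-\kappa h)\Gamma(\tau,h)-\kappa'h\,L^k\tau.
\]
The fourth term is at most $\frac12\kappa(1-\kappa)\Gamma(h)+8\delta^2(1-\kappa h)^2\Gamma(\tau)$. So for $h\ge4$,
\[
\frac{L^kF}F\le\kappa\Big(\frac{P\Phi}\Phi+8\delta^2h^2\Gamma(\tau)\Big)-\frac12\kappa(1-\kappa)\Gamma(h)-\delta^2(2h-8)\Gamma(\tau)+|\kappa'h\,L^k\tau|.
\]
Put $p=\kappa^{1/2}/\ell$ and $q=(\kappa(1-\kappa))^{1/2}|\nabla h|$. We have $\Gamma(\tau)\ge c$, and $h\le C/\ell$ by \eqref{k}. For small $\delta$ the first two terms are thus at most $-c(p^2+q^2)$. Since $|\tau|\le2\kappa^{1/2}/\delta$, the last term is at most $C(\delta+\eta p)(p+q)$. For small $\eta$ we obtain $L^kF/F\le C\delta^2-c\delta^2(2h-8)$, which proves the claim.

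The function $W=\min\{k,\,kF+e^{h_0+1}\Phi\}$ equals $k$ where $h<h_0+1$. It is therefore a supersolution in all of $\R\times\Sigma$. It equals $k$ for $\tau\ge0$ and is bounded for $\tau\le-R$. The same computation with $-\tau$ gives a supersolution $\tilde W\ge0$ which equals $k$ for $\tau\le0$ and is bounded for $\tau\ge R$. The subsolution $k-\tilde W$ is nonnegative and lies below $W$. Solving Dirichlet problems in an exhaustion of $\R\times\Sigma$, we find a solution $u$ between them. Thus
\[
0\le u\le k,\qquad u\le C\ \hbox{ if }\tau\le-R,\qquad u\ge k-C\ \hbox{ if }\tau\ge R.
\]
Since $\sigma\to+\infty$, $u$ is bounded in $\{t\le T\}$ for each $T$. It tends to $0$ on the walls of the tube because $u\le k$. It also tends to $0$ as $s\to\infty$ with $t$ bounded, by the local $L^2$--$L^\infty$ estimate on unit balls, because $\ell\to0$. Finally, at $t_j=\sigma(x_j)+R=O(\log j)$ we have $u(t_j,x_j)\ge c\gamma^{-j}-C$, by \eqref{k}. So $u$ is positive and not temperate. $\square$

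\subsection{Proof of Theorem \ref{unstable}}

Use the coordinates $x=(\sqrt{1-|y|^2}\,e^{is},y)$ on $S_{d-1}$. The operator is
\[
L=\partial_t^2+(d-2)\partial_t+\Delta_S+2\ve(t)\partial_s\partial_t.
\]
Let $\sigma=\sigma(s)$ solve $\sigma'=\ve(\sigma)$ with $\sigma(0)=0$. Then $\sigma\to+\infty$, and $\sigma'$, $\sigma''$ are bounded. The function $\Phi=2-|y/\ell-3e_1|^2$ satisfies $1\le\Phi\le2$, $|\partial_s\Phi|\le C$, and $-\Delta_S\Phi\ge c\,\ell^{-2}$ for small $\ell_0$. Moreover $\Gamma(\tau)\le C$ and
\[
L^k\tau=d-2-\Delta_S\sigma+2\Big(\ve(t)-\frac{\ve(\sigma)}{1-|y|^2}\Big)\partial_s\log k.
\]
Since $|\ve(t)-\ve(\sigma)|\le\eta_d|\tau|$ and $|y|\le4\ell$, Lemma \ref{barrier} applies with $\eta=C\eta_d$. Its constants do not depend on the function $\ve$. The solution it gives is not proportional to the temperate solution of Theorem \ref{temperate}. $\square$

\subsection{End of proof of Theorem \ref{main}}

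Let $L$ correspond to $\dv(A\nabla)$, and assume that $\theta$ is not closed. All coefficients of $L$ are independent of $t$. We shall apply Lemma \ref{barrier} with $L^k\tau=0$.

\medskip
{\bf A. Choice of the circle.} In some chart, $\partial_1\theta_2\ne\partial_2\theta_1$ as distributions. The integral of $\theta$ cannot vanish over almost every small circle parallel to the $(1,2)$-plane, as one sees by mollifying $\theta$. By Fubini's theorem there are thus cylindrical coordinates $(s,y)$ and $p_0>0$ such that $\int_0^{2\pi}\theta_s(s,y)\,ds\ge2p_0$ for all $y$ in a compact set of positive measure.

Let $0<\ve<\min(1,p_0)$. Let $\bar\theta$ be a mollification of $\theta$, and let $g^{m+1}$ be the local maximal function of $|\theta-\bar\theta|^{m+1}$. By the maximal theorem, $g$ is as small as we wish in $L^{2m+2}$. We can therefore choose $\bar\theta$, and then a value of $y$ which we take as the origin, so that
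\[
\int_0^{2\pi}\bar\theta_s(s,0)\,ds\ge p_0,\qquad\int_0^{2\pi}g(s,0)\,ds\le\ve.
\]
On the tube put
\[
\varphi(s,y)=\int_0^s\bar\theta_s(s',0)\,ds'+\bar\theta_y(s,0)\cdot y.
\]
Then $d\varphi=\bar\theta$ for $y=0$, so $|d\varphi-\bar\theta|\le\ve$ in $\Sigma$ once $\ell_0$ is small. After the shear by $\varphi$, the operator in $\R\times\Sigma$ is
\[
Lu=Pu+au_{tt}+\beta\cdot\nabla u_t+\dv(\beta u_t)+b_1u_t,\qquad\beta=A_0(\theta-d\varphi).
\]
Its bounds and ellipticity constant, and hence all constants below, are independent of $\ve$. Let
\[
\ve_j=\ell_j+\Big(\frac1{|\Sigma_j|}\int_{\Sigma_j}|\beta|^{m+1}\Big)^{1/(m+1)}\le C.
\]
For $s\in[s_j,s_{j+1}]$, the cell $\Sigma_j$ lies within distance $C\ell_j$ of $(s,0)$. So $\ve_j\le\ell_j+C(g(s,0)+\ve)$, and
\begin{equation}\label{sumeps}
\sum_{j\le i}\ell_j\ve_j\le C+C\ve s_i.
\end{equation}

\medskip
{\bf B. The function $\tau$.} Let $L_j$ be obtained from $L$ by multiplying the displayed coefficients $\beta$ and $b_1$ by $1_{\Sigma_j}$, keeping $P$ and $a$. It is still uniformly elliptic. Let $f_j\in H_0^1(\Sigma)$ solve
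\[
Pf_j=L_j(kt)=1_{\Sigma_j}(\beta\cdot\nabla k+b_1k)+\dv(1_{\Sigma_j}\beta k),
\]
and put $\phi_j=f_j/k$. Caccioppoli's inequality for $k$, together with the H\"older and Sobolev inequalities in $\Sigma_j$, gives $\|\nabla f_j\|_2\le Ck_j\ve_j\ell_j^{m/2}$. So the quadratic mean of $f_j$ over $\Sigma_i$ is at most $Ck_j\ell_j\ve_j$ for $|i-j|\le5$.

We now use the local $L^2$--$L^\infty$ estimate and the boundary Harnack principle. Applied to the $P$-solutions $f_j$ and $k$, they give $|\phi_j|\le C\ell_j\ve_j$ in $\Sigma_{j\pm3}$. Applied to the $L_j$-solutions $kt-f_j$ and $k$ near $t=0$, they give $|\phi_j|\le C\ell_j$ in $\Sigma_i$ for $|i-j|\le3$.

To the right of these cells, the maximum principle gives $|f_j|\le Ck_j\ell_j$. With \eqref{k} and the boundary Harnack principle we get
\[
|\phi_j|\le C\gamma^{|i-j|}\ell_j\quad\hbox{in }\Sigma_i,\qquad i\ge j-3.
\]
To the left, the maximum principle gives $|\phi_j|\le C\ell_j\ve_j$. There the boundary Harnack principle, applied to $(\sup\phi_j-\phi_j)k$ and $(\phi_j-\inf\phi_j)k$, reduces the oscillation of $\phi_j$ over $\{s\le s_i\}$ by a fixed factor each time $i$ decreases by one. So
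\[
|\phi_j-\phi_j(x_0)|\le C\gamma^{\,j-i}\ell_j\quad\hbox{in }\Sigma_i,\qquad i\le j-3.
\]
Thus $\phi=\sum_j(\phi_j-\phi_j(x_0))$ converges uniformly on each cell. Put $c_i=-\sum_{j<i+3}\phi_j(x_0)$. Since $\ell_j\le(1+|i-j|)\ell_i$, the above bounds and \eqref{sumeps} give
\begin{equation}\label{phi}
|\phi-c_i|\le C\ell_i\ \hbox{ in }\Sigma_i,\qquad|c_{i+1}-c_i|\le C\ell_i,\qquad|c_i|\le C+C\ve s_i.
\end{equation}
By construction $\tau=t-\phi$ satisfies $L(k\tau)=0$. In the coordinates before the shear, $\tau=t-\sigma$ with $\sigma=\varphi+\phi$. We have $|\sigma|\le C(1+s)$ and $\sigma\ge(\frac{p_0}{2\pi}-C\ve)s-C$. Fix $\ve$ so small that $\sigma\to+\infty$.

\medskip
{\bf C. The function $\Phi$.} By \eqref{phi} and the boundary Harnack principle for $k(\tau+c_i)$ and $k$, the oscillation of $\tau$ on balls of radius $r\le\ell$ is at most $C\ell(r/\ell)^\alpha$. Let $f=\ell^{-2}\Gamma(\tau)$, which is a function of $x$ alone. Caccioppoli's inequality for $L^k=k^{-2}\dv(k^2\A\nabla)+B\cdot\nabla$ gives
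\begin{equation}\label{morrey}
\int_{B(x,r)}f\le Cr^{m-2}(r/\ell)^{2\alpha}\qquad\hbox{if }B(x,4r)\subset\Sigma.
\end{equation}
We show that the $P$-Green's potential of $f$ in $\Sigma$ is bounded. Let $\rho(x)$ be the distance from $x$ to $\partial\Sigma$. For $n\ge0$, let $w$ be the potential of the restriction of $f$ to a compact part of the layer $\{2^{-n-1}\le\rho/\ell\le2^{-n}\}$. By \eqref{morrey}, $w$ is continuous. By the maximum principle it attains its maximum at a point $x$ of the layer.

In $\Sigma\cap B(x,4\rho(x))$ write $w=w_1+w_2$, where $w_1$ is the Green's potential in this set and $Pw_2=0$. The usual upper bound for the Green's function of a ball and \eqref{morrey} give $w_1(x)\le C2^{-2\alpha n}$. Since $w_2$ vanishes on $\partial\Sigma$, the weak Harnack inequality gives $w_2(x)\le\gamma w(x)$. Hence $w\le C2^{-2\alpha n}$.

Exhausting each layer and summing over $n$, we obtain $\Phi$ with $1\le\Phi\le C$ and $-P\Phi=f$. It is continuous by \eqref{morrey}, and it lies in $H^1_{\rm loc}$ as a bounded supersolution.

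\medskip
{\bf D. Conclusion.} Lemma \ref{barrier} gives a positive solution $u$ which vanishes on $\partial\Co$ and is not temperate. The translates $u(t+n,x)$, $n\ge0$, have the same properties. If they spanned a space of finite dimension, the iterates of the translation would grow at most exponentially on it. We would then have $\sup_{t\le n}u\le C^{n+1}$, and $u$ would be temperate. So the span has infinite dimension, and (iii) fails. $\square$

\section{Extensions to general cylinders}\label{scyl}

Sections \ref{sgrowth} and \ref{stemp} use only that $M$ is a compact connected manifold, and they do not use the symmetry of $A_0$. The construction in section \ref{sex} is local in $M$. We have therefore proved the following.

\begin{theorem}\label{cyl}
Let $M$ be a compact connected Riemannian manifold without boundary, and let $L$ be a uniformly elliptic operator \eqref{L} on $\R\times M$ with bounded measurable coefficients.

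{\rm(a)} Let $L$ be split and let $\Sigma\subset M$ be a domain with non polar complement. The positive solutions in $\R\times\Sigma$ which vanish on $\R\times\partial\Sigma$ satisfy $u(t,x)\le Cu(t,x_0)$ and span a space of dimension at most two. If $V\le0$, they are the nonzero elements of $\R_+F_++\R_+F_-$, where $F_\pm$ is unbounded, but bounded for $\pm t\le0$.

{\rm(b)} Let the coefficients be independent of $t$, with $\A$ symmetric, $V=0$ and $\theta$ not closed. Then for some $\Sigma$ these solutions span a space of infinite dimension.
\end{theorem}

A relatively compact domain in any manifold can be placed, together with a neighborhood, in a compact one. So (a) contains the classification of positive solutions in \cite[Section 7]{anc}, where $a=1$, the coefficient of $\partial_t$ is constant, and no coefficient depends on $t$.

\end{document}
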